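\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title[Resurgence of Debye's expansions]{A short proof of the resurgence formulas\\ for the Hankel and Bessel functions of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes (Anal. Appl. \textbf{12} (2014) 403--462) expressed the coefficients and remainders of Debye's expansions as integrals of a Hankel function of imaginary order. We derive all of these formulas, in their full sectors of validity, from one identity between two Mellin transforms. The identity follows from Cauchy's theorem in a horizontal half-strip. No steepest descent path has to be traced, no adjacency of saddle points has to be decided, and the same identity covers the case of equal order and argument.
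\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

Debye's expansions \cite{Debye} describe $H_\nu^{(1)}(\nu x)$, $H_\nu^{(2)}(\nu x)$, $J_\nu(\nu x)$ and $Y_\nu(\nu x)$ when $\nu$ is large and $x$ is fixed. Meijer \cite{Meijer} bounded their remainders for $x>1$, and Dingle \cite{Dingle} found by formal arguments that their late coefficients are governed by the early ones. For $x\geq 1$, Nemes \cite{Nemes} derived results of both kinds from exact formulas in which every remainder is an integral of the Hankel function itself. These are the resurgence formulas of our title.

His proof uses the method of Berry and Howls \cite{Berry}, which was put on a rigorous footing by Boyd \cite{Boyd}. The phase is inverted along a path of steepest descent, and that path is followed as $\arg\nu$ varies. One must then find the saddle points that it meets and the boundary of the region that it sweeps out. This is done once for $x>1$ and again for $x=1$. The later treatments known to us, namely the extension to nearly equal order and argument \cite{Nemes2} and the general theory of Bennett, Howls, Nemes and Olde Daalhuis \cite{Bennett}, require the same geometric information.

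Our purpose is to prove the formulas without this information. We keep the order purely imaginary and take a Mellin transform. The only global fact then needed about the phase is that it has a single zero in a certain half-strip, and this follows from the monotonicity of $\tan y-y$. Complex values of $\nu$ enter at the end, through the identity theorem. We assume no asymptotic result about Bessel functions.

Throughout, $x=\sec\beta$ with $0\leq\beta<\frac{\pi}{2}$, and $a=\tan\beta-\beta$. For $t>0$, we put
\begin{equation}\label{FG}
F(t)=e^{at}\,iH_{it}^{(1)}(itx),\qquad G(t)=e^{-at}\left(1+e^{-2\pi t}\right)iH_{it}^{(1)}(itx).
\end{equation}
Fractional powers of $\nu$ are continued analytically from $\arg\nu=0$, where they are positive, and an empty sum means $0$. The first two theorems are \cite[Theorems 1.1 and 1.2]{Nemes}, with abbreviations for the integrals that occur repeatedly.

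\begin{theorem}[Nemes]\label{thm1}
Suppose that $0<\beta<\frac{\pi}{2}$, and set $\xi=a\nu-\frac{\pi}{4}$. For each integer $n\geq0$, the number
\begin{equation}\label{Uder}
U_n(i\cot\beta)=(-1)^n\frac{(i\cot\beta)^n}{2^nn!}\left[\frac{d^{2n}}{dt^{2n}}\left(\frac12\frac{t^2}{i\cot\beta\,(t-\sinh t)+\cosh t-1}\right)^{n+\frac12}\right]_{t=0},
\end{equation}
written $U_n$ for short, satisfies
\begin{equation}\label{Uint}
U_n=\frac{i^n}{2(2\pi\cot\beta)^{\frac12}}\int_0^{+\infty}t^{n-\frac12}G(t)\,dt.
\end{equation}
For each integer $N\geq0$,
\begin{align}
H_\nu^{(1)}(\nu x)&=\frac{e^{i\xi}}{\left(\frac12\nu\pi\tan\beta\right)^{\frac12}}\left(\sum_{n=0}^{N-1}(-1)^n\frac{U_n}{\nu^n}+R_N^{(H)}(\nu,\beta)\right),&&-\tfrac{\pi}{2}<\arg\nu<\tfrac{3\pi}{2},\label{H1}\\
H_\nu^{(2)}(\nu x)&=\frac{e^{-i\xi}}{\left(\frac12\nu\pi\tan\beta\right)^{\frac12}}\left(\sum_{n=0}^{N-1}\frac{U_n}{\nu^n}+R_N^{(H)}(\nu e^{\pi i},\beta)\right),&&-\tfrac{3\pi}{2}<\arg\nu<\tfrac{\pi}{2},\label{H2}
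\end{align}
and, when $|\arg\nu|<\frac{\pi}{2}$,
\begin{align}
J_\nu(\nu x)&=\left(\frac{2}{\nu\pi\tan\beta}\right)^{\frac12}\left(\cos\xi\sum_{n=0}^{N-1}\frac{U_{2n}}{\nu^{2n}}-i\sin\xi\sum_{n=0}^{N-1}\frac{U_{2n+1}}{\nu^{2n+1}}+R_N^{(J)}(\nu,\beta)\right),\label{J}\\
Y_\nu(\nu x)&=\left(\frac{2}{\nu\pi\tan\beta}\right)^{\frac12}\left(\sin\xi\sum_{n=0}^{N-1}\frac{U_{2n}}{\nu^{2n}}+i\cos\xi\sum_{n=0}^{N-1}\frac{U_{2n+1}}{\nu^{2n+1}}+R_N^{(Y)}(\nu,\beta)\right).\label{Y}
\end{align}
Here
\begin{align}
R_N^{(H)}(\nu,\beta)&=\frac{1}{2(2\pi\cot\beta)^{\frac12}(i\nu)^N}\int_0^{+\infty}\frac{t^{N-\frac12}G(t)}{1+it/\nu}\,dt,\label{RH}\\
R_N^{(J)}(\nu,\beta)&=(-1)^N\left(Q_{2N}\cos\xi+Q_{2N+1}\sin\xi\right),\label{RJ}\\
R_N^{(Y)}(\nu,\beta)&=(-1)^N\left(Q_{2N}\sin\xi-Q_{2N+1}\cos\xi\right),\label{RY}
\end{align}
where
\[
Q_j=\frac{1}{2(2\pi\cot\beta)^{\frac12}\nu^j}\int_0^{+\infty}\frac{t^{j-\frac12}G(t)}{1+(t/\nu)^2}\,dt.
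\]
\end{theorem}

\begin{theorem}[Nemes]\label{thm2}
Set $g(t)=e^{-2\pi t}\,iH_{it}^{(1)}(it)$ and $s_n=\frac{2n+1}{3}$. For each integer $n\geq0$,
\begin{equation}\label{d}
d_{2n}:=\frac{1}{(2n)!}\left[\frac{d^{2n}}{dt^{2n}}\left(\frac{t^3}{\sinh t-t}\right)^{s_n}\right]_{t=0}=\frac{(-1)^n}{\Gamma(s_n)}\int_0^{+\infty}t^{s_n-1}g(t)\,dt.
\end{equation}
For each integer $N\geq0$,
\begin{align}
H_\nu^{(1)}(\nu)&=-\frac{2}{3\pi}\sum_{n=0}^{N-1}d_{2n}e^{2\pi is_n}\sin(\pi s_n)\frac{\Gamma(s_n)}{\nu^{s_n}}+R_N^{(H)}(\nu),&&-\tfrac{\pi}{2}<\arg\nu<\tfrac{3\pi}{2},\label{H10}\\
H_\nu^{(2)}(\nu)&=-\frac{2}{3\pi}\sum_{n=0}^{N-1}d_{2n}e^{-2\pi is_n}\sin(\pi s_n)\frac{\Gamma(s_n)}{\nu^{s_n}}-R_N^{(H)}(\nu e^{\pi i}),&&-\tfrac{3\pi}{2}<\arg\nu<\tfrac{\pi}{2},\label{H20}\\
J_\nu(\nu)&=\frac{1}{3\pi}\sum_{n=0}^{N-1}d_{2n}\sin(\pi s_n)\frac{\Gamma(s_n)}{\nu^{s_n}}+R_N^{(J)}(\nu),&&|\arg\nu|<\tfrac{\pi}{2},\label{J0}\\
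Y_\nu(\nu)&=-\frac{2}{3\pi}\sum_{n=0}^{N-1}d_{2n}\sin^2(\pi s_n)\frac{\Gamma(s_n)}{\nu^{s_n}}+R_N^{(Y)}(\nu),&&|\arg\nu|<\tfrac{\pi}{2}.\label{Y0}
\end{align}
Here
\begin{align}
R_N^{(H)}(\nu)&=-i\left(S_N(\nu e^{-\pi i})+S_N(\nu)\right),\label{RH0}\\
R_N^{(J)}(\nu)&=-\tfrac{i}{2}\left(S_N(\nu e^{-\pi i})-S_N(\nu e^{\pi i})\right),\label{RJ0}\\
R_N^{(Y)}(\nu)&=-\tfrac12\left(S_N(\nu e^{-\pi i})+S_N(\nu e^{\pi i})+2S_N(\nu)\right),\label{RY0}
\end{align}
where
\[
S_N(\nu)=\frac{(-1)^N}{3\pi\nu^{s_N}}\int_0^{+\infty}\frac{t^{s_N-1}g(t)}{1+(t/\nu)^{\frac23}}\,dt,\qquad|\arg\nu|<\tfrac{3\pi}{2}.
\]
\end{theorem}

We deduce both theorems from the next one. The Mellin transform of a function $A$ is denoted by $\widehat A(s)=\int_0^{+\infty}t^{s-1}A(t)\,dt$.

\begin{theorem}\label{thm3}
Let $m=2$ if $0<\beta<\frac{\pi}{2}$, and $m=3$ if $\beta=0$. In the strip $0<\Re(s)<\frac1m$, the Mellin transforms of the functions \eqref{FG} converge absolutely, and
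\begin{equation}\label{key}
\widehat G(s)=2\cos(\pi s)\widehat F(s).
\end{equation}
\end{theorem}

Dividing \eqref{key} by the cosine shows that $F$ is a Stieltjes transform, and this gives the remainders in Theorem \ref{thm1}. Continuing \eqref{key} to the zeros of the cosine gives the coefficients.

The tools are classical. The link between Mellin transforms and expansion coefficients is the one behind Ramanujan's master theorem \cite[Chapter XI]{Hardy} and Mellin--Barnes asymptotics \cite{Paris}. Boyd \cite{Boyd2} obtained exact remainders from a Stieltjes transform for the modified Bessel function of fixed order. The idea of moving an integral of a negative power of the phase onto contours through neighbouring saddle points is already in \cite{Berry}. Our contribution is to do this with a small variable exponent, for which horizontal lines suffice and the outcome is \eqref{key}.

Theorem \ref{thm3} is proved in Section \ref{section2}, and Theorems \ref{thm1} and \ref{thm2} in Section \ref{section3}. Section \ref{section4} compares the argument with the earlier one.

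\section{Proof of the Mellin transform identity}\label{section2}

We write $u=r+iy$ and introduce the phase
\begin{equation}\label{p}
p(u)=-i(x\sinh u-u)-a=(x\cosh r\sin y-y-a)-i(x\sinh r\cos y-r).
\end{equation}
The standard formulas $iH_{it}^{(1)}(itx)=\frac{2}{\pi}e^{\frac{\pi}{2}t}K_{it}(tx)$ and $K_{it}(tx)=\int_0^{+\infty}e^{-tx\cosh r}\cos(tr)\,dr$ \cite[10.27.8 and 10.32.9]{NIST} say that
\begin{equation}\label{start}
F(t)=\frac{2}{\pi}\Re\int_{\frac{\pi}{2}i}^{+\infty+\frac{\pi}{2}i}e^{-tp(u)}\,du,\qquad t>0.
\end{equation}
On the line $y=\beta$, the phase is
\[
\phi(r)=p(r+i\beta)=\tan\beta\,(\cosh r-1)-i(\sinh r-r).
\]
This function has non-negative real part, vanishes to order $m$ at $r=0$, and grows exponentially. For $0<s<\frac1m$ and $c\geq0$, we may therefore define
\[
I(c)=\int_0^{+\infty}(c+\phi(r))^{-s}\,dr,
\]
with the principal value of the power. It suffices to prove Theorem \ref{thm3} for these real $s$, since both sides of \eqref{key} are then analytic in the strip.

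\subsection{Evaluation of the transforms}
We claim that, with absolute convergence,
\begin{equation}\label{mellin}
\int_0^{+\infty}t^{s-1}e^{-ct}F(t)\,dt=\frac{2}{\pi}\Gamma(s)\,\Re I(c),\qquad c\geq0.
\end{equation}
Since $p$ is real on the imaginary axis, a segment of that axis contributes nothing to the real part in \eqref{start}. Hence the path in \eqref{start} may start at $i\beta$.

\subsubsection{Case (i): $x>1$}
By \eqref{p}, $\Re p\to+\infty$ as $r\to+\infty$, uniformly for $\beta\leq y\leq\frac{\pi}{2}$. We can thus take the path to be the ray $y=\beta$. Since $(\Re\phi)^{-s}$ is integrable over $r>0$, Fubini's theorem and Euler's integral for $\Gamma(s)$ give \eqref{mellin}.

\subsubsection{Case (ii): $x=1$}
Now $\Re\phi=0$, so we first use the path $y=\min(r,\frac{\pi}{2})$. For $0<y\leq\min(r,\frac{\pi}{2})$, we have
\[
\Re p(u)\geq\cosh y\sin y-y>0,
\]
because the middle expression is $\frac13y^3+\mathcal{O}(y^5)$ and has second derivative $2\sinh y\cos y$. On the horizontal part of the path, $\Re p=\cosh r-\frac{\pi}{2}$. So $(\Re p)^{-s}$ is integrable along the path, and Fubini's theorem gives \eqref{mellin} with $\int(c+p(u))^{-s}du$ along this path in place of $I(c)$. By the same inequality, $(c+p)^{-s}$ is analytic between the path and the real axis. It is $\mathcal{O}(|u|^{-3s})$ at the origin and $\mathcal{O}(e^{-sr})$ at infinity, so the integral equals $I(c)$.

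\subsection{An application of Cauchy's theorem}
From here on, the two cases are treated together. Put
\[
y_-=-\beta,\qquad y_+=2\pi-\beta,\qquad c_-=2a,\qquad c_+=2a+2\pi.
\]
Then \eqref{FG} and \eqref{p} give
\begin{equation}\label{edges}
G(t)=\left(e^{-c_-t}+e^{-c_+t}\right)F(t),\qquad p(r+iy_\pm)=-\overline{(c_\pm+\phi(r))}.
\end{equation}

Let $D$ be the half-strip $r\geq0$, $y_-\leq y\leq y_+$. \emph{The only zero of $p$ in $D$ is $i\beta$.} Indeed, $p(iy)=x\sin y-y-a$ increases strictly on $[y_-,\beta]$ and decreases strictly on $[\beta,y_+]$, so it is negative for $y\neq\beta$. At a zero with $r>0$, we would have
\[
x\cos y=\frac{r}{\sinh r}\in(0,1),\qquad x\sin y=\frac{y+a}{\cosh r}.
\]
The first relation forces $y>\beta$ and $\cos y>0$, and then the second forces $\sin y>0$. Thus $\beta<y<\frac{\pi}{2}$, and division gives $\tan y=(y+a)\frac{\tanh r}{r}<y+a$. This says that $\tan y-y<\tan\beta-\beta$, which is impossible.

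Consequently, $\log p$ has a continuous branch on the simply connected set $D\setminus\{i\beta\}$. As $r\to+\infty$, we have $p(u)\sim-\frac{i}{2}xe^u$ uniformly in $y$, and we choose the branch for which $\arg p(r+iy)\to y-\frac{\pi}{2}$. If $\Arg$ denotes the principal argument, then $\Arg(c+\phi(r))\to\beta-\frac{\pi}{2}$ for every $c\geq0$. It follows that, for $r>0$,
\[
\arg p(r+i\beta)=\Arg\phi(r),\qquad\arg p(r+iy_\pm)=\pm\pi-\Arg(c_\pm+\phi(r)),
\]
since in each equation the two sides are continuous, agree modulo $2\pi$, and have the same limit. Letting $r\to0$, we see that $\arg p=\pm\pi$ on the segment from $i\beta$ to $iy_\pm$, where $p$ is negative. (The lower segment is absent if $\beta=0$.)

The function $p^{-s}$ is $\mathcal{O}(|u-i\beta|^{-ms})$ at $i\beta$, with $ms<1$, and is $\mathcal{O}(e^{-sr})$ at infinity. By Cauchy's theorem, its integral along the ray $y=\beta$ equals its integral along the segment from $i\beta$ to $iy_\pm$ followed by the ray $y=y_\pm$. That is,
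\[
I(0)=e^{\mp\pi is}\left(i\int_\beta^{y_\pm}|p(iy)|^{-s}\,dy+\overline{I(c_\pm)}\right).
\]
Multiplying by $e^{\pm\pi is}$ and taking real parts, we get $\Re I(c_\pm)=\Re\left(e^{\pm\pi is}I(0)\right)$. The sum of these two equations is
\[
\Re I(c_-)+\Re I(c_+)=2\cos(\pi s)\,\Re I(0).
\]
By \eqref{mellin} and \eqref{edges}, this is \eqref{key}. \qed

\section{Proofs of the resurgence formulas}\label{section3}

We use two standard facts about Mellin transforms. The first is the convolution theorem. If $\widehat A$ and $\widehat B$ converge absolutely on a vertical line, then so does the transform of
\[
(A*B)(z)=\int_0^{+\infty}A(z/t)B(t)\frac{dt}{t},
\]
and it equals $\widehat A\widehat B$. Moreover, a continuous function is determined by its transform on such a line. (With $t=e^v$, these are the convolution and uniqueness theorems for Fourier transforms of integrable functions.) Our kernels are
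\begin{equation}\label{kernel}
k_m(t)=\frac{1}{m\pi}\frac{t^{\frac1m}}{1+t^{\frac2m}},\qquad\widehat{k_m}(s)=\frac{1}{2\cos\left(\frac{m\pi s}{2}\right)},\qquad|\Re(s)|<\tfrac1m.
\end{equation}
The transform is Euler's integral $\int_0^{+\infty}\frac{v^{\alpha-1}}{1+v}dv=\frac{\pi}{\sin(\pi\alpha)}$ with $v=t^{2/m}$ and $\alpha=\frac{ms+1}{2}$.

The second fact is the usual continuation of an integral of a power (cf.\ \cite[Chapter I, \S3]{Gelfand}). Let $\psi$ be analytic on the real line, with $\Re\psi>0$ and $|\psi(r)|\geq\delta e^{\delta|r|}$ there for some $\delta>0$, and put
\[
Z(s)=\int_{-\infty}^{+\infty}|r|^{-ms}\psi(r)^{-s}\,dr,\qquad0<\Re(s)<\tfrac1m.
\]
Write $\psi(r)^{-s}=\sum_{j\geq0}b_j(s)r^j$ near $r=0$. The $b_j$ are polynomials, and for a small fixed $\varepsilon>0$, Cauchy's estimate gives $b_j(s)=\mathcal{O}((2\varepsilon)^{-j})$ locally uniformly in $s$. Termwise integration yields
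\[
Z(s)=\sum_{j=0}^{\infty}\frac{2b_{2j}(s)\,\varepsilon^{2j+1-ms}}{2j+1-ms}+\int_{|r|>\varepsilon}|r|^{-ms}\psi(r)^{-s}\,dr.
\]
This continues $Z$ meromorphically to $\Re(s)>0$, and shows that
\begin{equation}\label{pole}
\lim_{s\to\frac{2n+1}{m}}\frac{1}{\pi}\cos\left(\frac{m\pi s}{2}\right)Z(s)=\frac{(-1)^n}{(2n)!}\left[\frac{d^{2n}}{dr^{2n}}\psi(r)^{-\frac{2n+1}{m}}\right]_{r=0}.
\end{equation}

\subsection{The Hankel functions}

\subsubsection{Case (i): $x>1$}
Here $c_\pm>0$. Hence, by \eqref{edges} and the absolute convergence of $\widehat F$, the transform $\widehat G$ converges absolutely and is analytic in the whole half-plane $\Re(s)>0$.

We begin with the coefficients. Take $m=2$ and $\psi(r)=\phi(r)/r^2$. Since $\phi(-r)=\overline{\phi(r)}$, we have $Z(s)=2\Re I(0)$ for $0<s<\frac12$. So \eqref{key} and \eqref{mellin} give $\widehat G(s)=\frac{2}{\pi}\Gamma(s)\cos(\pi s)Z(s)$, and this persists for $\Re(s)>0$. By \eqref{pole},
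\[
\widehat G\left(n+\tfrac12\right)=2(-1)^n\frac{\Gamma\left(n+\frac12\right)}{(2n)!}\left[\frac{d^{2n}}{dr^{2n}}\left(\frac{r^2}{\phi(r)}\right)^{n+\frac12}\right]_{r=0}.
\]
This is \eqref{Uint}, because $\Gamma(n+\frac12)/(2n)!=\sqrt{\pi}/(4^nn!)$ and the denominator inside the bracket in \eqref{Uder} is $\phi(t)\cot\beta$.

Next, \eqref{key} and \eqref{kernel} say that $\widehat F=\widehat{k_2}\widehat G$. Therefore $F=k_2*G$, that is,
\begin{equation}\label{stieltjes}
e^{az}\,iH_{iz}^{(1)}(izx)=\frac{1}{2\pi z^{\frac12}}\int_0^{+\infty}\frac{t^{-\frac12}G(t)}{1+t/z}\,dt
\end{equation}
for $z>0$. Both sides are analytic for $|\arg z|<\pi$, so they agree there. With $z=\nu e^{-\frac{\pi}{2}i}$, we obtain
\[
H_\nu^{(1)}(\nu x)=\frac{e^{i\xi}}{2\pi\nu^{\frac12}}\int_0^{+\infty}\frac{t^{-\frac12}G(t)}{1+it/\nu}\,dt,\qquad-\tfrac{\pi}{2}<\arg\nu<\tfrac{3\pi}{2}.
\]
This is \eqref{H1}, with the remainder \eqref{RH}, for $N=0$. For general $N$, insert
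\begin{equation}\label{geometric}
\frac{1}{1+q}=\sum_{n=0}^{N-1}(-q)^n+\frac{(-q)^N}{1+q}
\end{equation}
with $q=it/\nu$, and use \eqref{Uint}. Finally, \eqref{H2} follows from \eqref{H1} and the relation
\begin{equation}\label{reflection}
H_\nu^{(2)}(\nu x)=-H_{-\nu}^{(1)}(\nu e^{\pi i}x)
\end{equation}
\cite[10.4.6 and 10.11.5]{NIST}.

\subsubsection{Case (ii): $x=1$}
Now $G=F+g$ with $g(t)=e^{-2\pi t}F(t)$, and $\widehat g$ converges absolutely for $\Re(s)>0$. The identity \eqref{key} becomes
\begin{equation}\label{key0}
\widehat g(s)=(2\cos(\pi s)-1)\widehat F(s)=\frac{\cos\left(\frac{3\pi s}{2}\right)}{\cos\left(\frac{\pi s}{2}\right)}\widehat F(s),\qquad0<\Re(s)<\tfrac13.
\end{equation}
Take $m=3$ and $\psi(r)=(\sinh r-r)/r^3$. Since $\Arg\phi(r)=-\frac{\pi}{2}$ for $r>0$, we have $2\Re I(0)=\cos(\frac{\pi s}{2})Z(s)$ for $0<s<\frac13$. By \eqref{mellin} and \eqref{key0}, $\widehat g(s)=\frac{1}{\pi}\Gamma(s)\cos(\frac{3\pi s}{2})Z(s)$. Thus \eqref{pole} gives \eqref{d} for every $n$.

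A rotation of the path of integration shows that $k_3(te^{\pm\frac{\pi}{2}i})$ has the transform $e^{\mp\frac{\pi}{2}is}\widehat{k_3}(s)$. The sum of these two kernels therefore has the transform $\cos(\frac{\pi s}{2})/\cos(\frac{3\pi s}{2})$, and by \eqref{key0} its convolution with $g$ is $F$. As $S_0=k_3*g$, this means that $F(z)=S_0(ze^{-\frac{\pi}{2}i})+S_0(ze^{\frac{\pi}{2}i})$ for $z>0$. Again both sides are analytic for $|\arg z|<\pi$, whence
\begin{equation}\label{HS}
H_\nu^{(1)}(\nu)=-i\left(S_0(\nu e^{-\pi i})+S_0(\nu)\right),\qquad-\tfrac{\pi}{2}<\arg\nu<\tfrac{3\pi}{2}.
\end{equation}
From \eqref{geometric} with $q=(t/\nu)^{\frac23}$, together with \eqref{d}, we get
\begin{equation}\label{Sexp}
S_0(\nu)=\frac{1}{3\pi}\sum_{n=0}^{N-1}d_{2n}\frac{\Gamma(s_n)}{\nu^{s_n}}+S_N(\nu),\qquad|\arg\nu|<\tfrac{3\pi}{2}.
\end{equation}
Since $e^{3\pi is_n}=-1$, we have $-i(e^{\pi is_n}+1)=-2e^{2\pi is_n}\sin(\pi s_n)$. Hence \eqref{HS} and \eqref{Sexp} give \eqref{H10} with the remainder \eqref{RH0}. Formula \eqref{H20} follows from \eqref{reflection}, because $-e^{\pi is_n}=e^{-2\pi is_n}$.

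\subsection{The Bessel functions}
It remains to form $J_\nu=\frac12(H_\nu^{(1)}+H_\nu^{(2)})$ and $Y_\nu=\frac{1}{2i}(H_\nu^{(1)}-H_\nu^{(2)})$ in the common sector $|\arg\nu|<\frac{\pi}{2}$.

For $x>1$, the identity $(1\pm it/\nu)^{-1}=(1\mp it/\nu)/(1+(t/\nu)^2)$ shows that
\[
R_{2N}^{(H)}(\nu,\beta)=(-1)^N(Q_{2N}-iQ_{2N+1}),\qquad R_{2N}^{(H)}(\nu e^{\pi i},\beta)=(-1)^N(Q_{2N}+iQ_{2N+1}).
\]
Take $2N$ terms in \eqref{H1} and \eqref{H2}, and separate the even and odd indices. The sum then gives \eqref{J} with \eqref{RJ}, and the difference gives \eqref{Y} with \eqref{RY}. This completes the proof of Theorem \ref{thm1}.

For $x=1$, \eqref{reflection} and \eqref{HS} give
\[
J_\nu(\nu)=-\tfrac{i}{2}\left(S_0(\nu e^{-\pi i})-S_0(\nu e^{\pi i})\right),\qquad Y_\nu(\nu)=-\tfrac12\left(S_0(\nu e^{-\pi i})+S_0(\nu e^{\pi i})+2S_0(\nu)\right).
\]
When \eqref{Sexp} is inserted, its $n$th term is multiplied by $\sin(\pi s_n)$ in the first formula, and by $-1-\cos(\pi s_n)=-2\sin^2(\pi s_n)$ in the second. We obtain \eqref{J0} and \eqref{Y0} with the remainders \eqref{RJ0} and \eqref{RY0}. This completes the proof of Theorem \ref{thm2}. \qed

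\section{Discussion}\label{section4}

Some objects of the original proof can be recognised in ours. For $x>1$, the corners $iy_\pm$ of $D$ are the two adjacent saddle points of \cite{Nemes}, and $c_\pm$ are the moduli of Dingle's singulants. We never need to show that a steepest descent path reaches these points, or that it reaches no others. The formula \eqref{edges} and the absence of further zeros of $p$ in $D$ take the place of that analysis.

For $x=1$, the proof in \cite{Nemes} requires a new family of paths and a different pair of adjacent saddles, $\pm2\pi i$. In our proof the difference between the two theorems has an algebraic source. The constant $c_-$ vanishes, so one copy of $\widehat F$ moves to the other side of \eqref{key}, and $2\cos(\pi s)$ becomes $2\cos(\pi s)-1$. The positive zeros of these two functions are $\frac12,\frac32,\frac52,\ldots$ and $\frac13,\frac53,\frac73,\ldots$, which are exactly the exponents of $1/\nu$ in the two expansions of Debye. The function $S_0(\nu)$ is the Anger--Weber function $\mathbf{A}_{-\nu}(\nu)$, and \eqref{Sexp} is its expansion in \cite[Theorem 1.2]{Nemes3}; we did not use this identification.

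One could also approach \eqref{stieltjes} through Cauchy's integral formula in the cut $z$-plane. That would require a growth estimate for the Hankel function in every direction up to the Stokes lines, whereas the Mellin transform uses only $z>0$.

The error bounds, late-coefficient approximations and exponentially improved expansions of \cite{Nemes} are derived there from Theorems \ref{thm1} and \ref{thm2}, and we have nothing to change in those derivations. Like the two theorems, the present paper does not cover $0<x<1$.

\end{document}
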